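\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pp}{\mathsf p}
\newcommand{\qq}{\mathsf q}
\newcommand{\en}{\mathtt e_n}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}

\title{Two-point concentration of the diameter\\ of the preferential attachment model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(G_n)$ be the preferential attachment process with parameters $m\ge2$ and $\delta>0$. Du, Gong, Li and Zhu showed that its diameter is $(1+o(1))\log_\nu n$ with high probability, where $\nu$ is the growth rate of the local limit. We prove that almost surely $\diam(G_n)=\lceil D_n+o(1)\rceil$, where
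\[
D_n=\log_\nu n+\tfrac12\log_\nu\log n+2\log_m\log n+P(\log_m\log n)
\]
and $P$ is a continuous periodic function given by a variational formula. Thus the diameter eventually takes one of two prescribed consecutive values, and it equals $\lceil D_n\rceil$ for all $n$ outside a set of density zero. We also show that one-point concentration cannot hold for all $n$.
\end{abstract}

\section{Introduction}

A \emph{preferential attachment graph} is grown one vertex at a time. Each new vertex sends $m$ edges to earlier vertices, choosing a vertex in proportion to its degree plus a constant $\delta$ (see Definition~\ref{def-model}). We write $G_n$ for the graph on $n$ vertices and regard $(G_n)$ as a single growing process. When $m\ge2$ and $\delta>0$, distances are governed by the constant
\begin{equation}\label{eq-nu}
\nu=\frac2\delta\Big(m(m+\delta)+\sqrt{m(m-1)(m+\delta)(m+\delta+1)}\Big).
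\end{equation}
Du, Gong, Li and Zhu \cite{DGLZ25} proved that $\diam(G_n)/\log_\nu n\to1$ in probability. Our main result identifies the diameter itself.

\begin{theorem}\label{thm-main}
Fix $m\ge2$ and $\delta>0$, and let $D_n$ be the deterministic sequence defined in \eqref{eq-D}. Almost surely, for every $\eps>0$ and all sufficiently large $n$,
\[
\lceil D_n-\eps\rceil\le\diam(G_n)\le\lceil D_n+\eps\rceil .
\]
Moreover, there is a continuous function $P$ of period $1$ such that
\begin{equation}\label{eq-expansion}
D_n=\log_\nu n+\tfrac12\log_\nu\log n+2\log_m\log n+P(\log_m\log n).
\end{equation}
\end{theorem}

For most $n$ the two bounds coincide. The exceptions cannot be removed by changing $D_n$.

\begin{corollary}\label{cor-main}
\emph{(i)} Almost surely, $\diam(G_n)=\lceil D_n\rceil$ for all $n$ outside a set of natural density zero.

\emph{(ii)} There is no deterministic sequence $(d_n)$ with $\PP[\diam(G_n)=d_n]\to1$.
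\end{corollary}

We do not compute the probabilities of the two values when $D_n$ is within $o(1)$ of an integer.

\subsection{Background and related work}

The model goes back to Barab\'asi and Albert \cite{BA99}. Its diameter has order $\log n$ for $m=1$ \cite{Pit94}. For $m\ge2$ the order is $\log\log n$ when $\delta<0$ \cite{CGH19}, $\log n/\log\log n$ when $\delta=0$ \cite{BR04}, and $\log n$ when $\delta>0$ \cite{DHH10}. In the last regime, Hazra, van der Hofstad and Ray \cite{HHR23} identified $\nu$ as a spectral radius of the local limit. Van der Hofstad and Zhu \cite{HZ25} then showed by path counting that the typical distance is $(1+o(1))\log_\nu n$.

The closest earlier work is \cite{DGLZ25}. It bounds the diameter by the median distance plus $O((\log n)^{2/3})$, and predicts that the gap is of order $\log\log n$. Our proof does not use the distance estimates of \cite{DGLZ25,HZ25}.

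Several of our ingredients have known origins. The urn representation and the local limit are due to Berger, Borgs, Chayes and Saberi \cite{BBCS14}. Viewing such a limit as a killed branching random walk follows Dereich and M\"orters \cite{DM13}. Vertices whose neighborhood starts as a bare $m$-ary tree were used in \cite{CGH19}, where they contribute the term $2\log_m\log n$. Growth estimates for out-neighborhoods, similar to Lemma~\ref{lem-hub}, appear in \cite{DGLZ25}. The balance between the number of pairs and the probability of having no short path is already present for random regular graphs \cite{BF82}. Riordan and Wormald \cite{RW10} obtained sharp results for $G(n,p)$ from the slow growth of branching processes. Finally, periodic lower tails of martingale limits are classical for Galton--Watson processes in the B\"ottcher case; see \cite{BB93,FW09}.

\subsection{Proof strategy}

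We first explain the formula heuristically. To each vertex $u$ we attach a weight $W_u$, a normalized size of its neighborhood. Given the weights, the number of paths of length at most $k$ from $u$ to $v$ is nearly Poisson with mean $\lambda W_uW_v$, where $\lambda=c_*\nu^kk^{-3/2}/n$. The factor $k^{-3/2}$ appears because the quantities $\log(n/i)$, for $i$ along a path, behave like a centered walk that has to stay nonnegative.

A weight below $a$ has probability about $e^{-I(a)}$ for a rate function $I$, so it occurs somewhere in $G_n$ when $I(a)<\log n$. A pair at distance more than $k$ should therefore exist precisely when
\[
I(a)+I(b)+\lambda ab<2\log n\qquad\text{for some $a,b$ with }I(a),I(b)<\log n .
\]
Solving for the critical $k$ gives $D_n$.

The difficulty is that these approximations are needed on events of polynomially small probability, with the correct exponent. Section~\ref{sec-tree} constructs $I$. Section~\ref{sec-paths} proves the Poisson estimate. Section~\ref{sec-local} transfers the lower tail to the graph by cutting a neighborhood into about $\eps\log n$ blocks, each of which needs only an approximation with error $o(1)$. Section~\ref{sec-proof} concludes with a union bound and a weighted second moment argument.

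\subsection{Precise model definition and notation}

\begin{definition}\label{def-model}
The vertices are the positive integers, and smaller vertices are called \emph{older}. Each vertex $\ell\ge2$ has $m$ \emph{slots} $(\ell,1),\dots,(\ell,m)$, and each slot is an edge from $\ell$ to an older vertex, its \emph{target}. The slots of $2$ have target $1$. The remaining slots are filled in lexicographic order: a slot of $\ell$ chooses $i<\ell$ with probability proportional to the current degree of $i$ plus $\delta$. The undirected graph induced on $\{1,\dots,n\}$ is $G_n$.
\end{definition}

Put
\begin{gather*}
\alpha=m+\delta,\qquad \chi=\frac{\alpha}{2m+\delta},\qquad \gamma=1-\chi,\qquad \theta=\chi-\frac12,\qquad \beta=\frac{\log m}{\log\nu},\\
\pp=\frac{2m\alpha}{\delta\nu},\qquad \qq=1-\pp,\qquad \varrho=\sqrt{\frac{m(m-1)}{\alpha(\alpha+1)}} .
\end{gather*}
Then $\theta>0$, $\nu>2m$, $0<\beta<1$ and $0<\qq<\pp$.

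\begin{definition}[The limiting tree]
A particle has a type $(x,g,d)$, consisting of a position $x\ge0$, a strength $g\ge0$ and a number $d\in\{1,\dots,m\}$ of free slots. Independently of the other particles, it has the following children.
\begin{itemize}
\item It has $d$ \emph{older} children, at positions $x+E_i$ with $E_i$ independent exponential of rate $\chi$. They have independent $\mathrm{Gamma}(\alpha+1)$ strengths and $m$ free slots.
\item It has \emph{younger} children at the points of a Poisson process on $[0,x]$ with intensity $\gamma ge^{\gamma(x-y)}dy$. They have independent $\mathrm{Gamma}(\alpha)$ strengths and $m-1$ free slots.
\end{itemize}
\end{definition}

This is the P\'olya point tree in logarithmic coordinates. Let $f_+(x)=1+\qq\theta x$, $f_-(x)=\qq\theta x$, and
\[
h(x,g,d)=e^{x/2}\big(df_+(x)+\varrho gf_-(x)\big),\qquad M_l=\nu^{-l}\sum_{|w|=l}h(w),
\]
where $|w|$ is the generation of the particle $w$. We will see that $M_l$ is a martingale. Let $W$ be its limit when the root has type $(0,0,m)$, and define
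\begin{gather}
\phi(s)=-\log\EE e^{-sW},\qquad \Phi(s)=\lim_{j\to\infty}m^{-j}\phi(\nu^js),\qquad I(a)=\sup_{s\ge0}\big(\Phi(s)-sa\big),\notag\\
\Lambda(L)=\max\Big\{\frac{2L-I(a)-I(b)}{ab}:\ a,b>0,\ I(a)\le L,\ I(b)\le L\Big\}.\label{eq-Lambda}
\end{gather}
Section~\ref{sec-tree} shows that these are well defined. Finally, set
\begin{equation}\label{eq-D}
D_n=\log_\nu n+\frac32\log_\nu\log_\nu n+\log_\nu\frac{\Lambda(\log n)}{c_*},\qquad
c_*=\frac1{(2m+\delta)\varrho(\nu-1)\sqrt{2\pi\qq}} .
\end{equation}
The letters $c,C$ denote positive constants that do not depend on $n$ and may change from line to line. We always assume that $n$ is large.

\section{Slow growth in the limiting tree}\label{sec-tree}

\begin{lemma}\label{lem-mart}
Let the root have type $(x,0,d)$. Then $M_l$ is a martingale that converges almost surely and in $L^1$. There is $t_0\in(0,\theta/2)$ such that, for $0\le t\le t_0$,
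\begin{equation}\label{eq-tilt-tree}
\EE\sum_{|w|=l}(1+g_w)^2e^{(1/2+t)x_w}\le C\nu^le^{Ct^2l}e^{(1/2+t)x}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\chi m=\gamma\alpha=\nu\theta\pp$ and $\chi(\alpha+1)\varrho=\gamma(m-1)/\varrho=\nu\theta\qq$. Consider a function of the form $e^{x/2}(dF_+(x)+\varrho gF_-(x))$. Its expected sum over the children of a particle is $\nu$ times the function of the same form built from
\begin{equation}\label{eq-T}
\begin{aligned}
(\mathcal TF)_+(x)&=\int_x^\infty\theta e^{-\theta(y-x)}(\pp F_++\qq F_-)(y)\,dy,\\
(\mathcal TF)_-(x)&=\int_0^x\theta e^{-\theta(x-y)}(\qq F_++\pp F_-)(y)\,dy .
\end{aligned}
\end{equation}
Direct integration gives $\mathcal Tf=f$. So $M_l$ is a nonnegative martingale, for a root of any type.

On functions $e^{tx}(c_+,c_-)$ with $c_\pm\ge0$, the operator $\mathcal T$ is dominated by the matrix
\[
\mathbf M(t)=\begin{pmatrix}\frac{\theta}{\theta-t}&0\\0&\frac{\theta}{\theta+t}\end{pmatrix}\begin{pmatrix}\pp&\qq\\\qq&\pp\end{pmatrix}.
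\]
Its trace and determinant are even in $t$, and $\mathbf M(0)$ has the simple Perron root $1$. Hence
\begin{equation}\label{eq-matrix}
\|\mathbf M(t)^l\|\le Ce^{Ct^2l}\qquad(|t|\le t_0).
\end{equation}
Given whether a particle is an older or a younger child, its strength is independent of its position and has all moments. This proves \eqref{eq-tilt-tree}.

Fix a small $t>0$, and let $S_w$ be the sum of $h$ over the children of $w$. Note that $h^{1+t}\le C(1+g)^2e^{(1/2+t)x}$. A Poisson sum $S=\sum_iy_i$ of nonnegative terms satisfies $\EE S^{1+t}\le(\EE S)^{1+t}+\EE\sum_iy_i^{1+t}$. Therefore $\EE[S_w^{1+t}\mid w]\le C(1+g_w)^2e^{(1/2+t)x_w}$. The von Bahr--Esseen inequality, applied given generation $l$, and \eqref{eq-tilt-tree} yield
\[
\EE|M_{l+1}-M_l|^{1+t}\le C(x)\,\nu^{-tl}e^{Ct^2l}.
\]
This decays geometrically if $t$ is small, so $M_l$ converges in $L^{1+t}$.
\end{proof}

Write $Z_{x,l}$ for $M_l$ when the root has type $(x,0,1)$, and $Z_x$ for its limit. Then $W$ is a sum of $m$ independent copies of $Z_0$, and $\EE Z_0=1$. In particular $\phi(s)>0$ for $s>0$.

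\begin{lemma}\label{lem-laplace}
\emph{(i)} $Z_{x,l}$ and $Z_x$ are stochastically increasing in $x$.

\emph{(ii)} For $\eta\in[0,1]$ and $s\ge0$, we have $-\log\EE e^{-sZ_\eta}\le\phi(s)/m+C\eta s$.

\emph{(iii)} The limit $\Phi$ exists, $\Phi(\nu s)=m\Phi(s)$, and $0\le\Phi(s)-\phi(s)\le C\log(2+s)$.
\end{lemma}

\begin{proof}
Construct the younger children of a particle $(x,g,d)$ at the positions $x-\gamma^{-1}\log(1+\tau_i/g)$, where $\tau_i$ are the arrival times of a unit Poisson process. Then delete every particle with negative position, along with its descendants. Before deletion, all positions are increasing functions of the position of the root and of countably many independent variables: the exponential steps, the strengths, and the negatives of the interarrival times. Since $h$ increases in $x$ and $g$, the same holds for $Z_{x,l}$. This proves (i).

For (ii), use the same variables for the trees $T_0$ and $T_\eta$ started from $0$ and $\eta$. Then $T_\eta$ consists of a translate of $T_0$, of additional younger children with positions in $[0,\eta)$, and of their descendants. Given $T_0$, the additional children of $w$ form a Poisson process with intensity $\gamma g_we^{\gamma(x_w+\eta-y)}dy$. By the martingale property, $Y=\EE[Z_{\eta,l}\mid T_0]-Z_{0,l}$ equals
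\[
\nu^{-l}\sum_{w\in T_0,\,|w|=l}\big(h(x_w+\eta,g_w,d_w)-h(x_w,g_w,d_w)\big)+c(\eta)\sum_{w\in T_0,\,|w|<l}\nu^{-|w|}g_we^{\gamma x_w}
\]
for some $c(\eta)\ge0$. Each summand is nonnegative and increasing in $x_w$ and $g_w$. So $Y$ is also an increasing function of the independent variables. Moreover $\EE Y=h(\eta,0,1)-h(0,0,1)\le C\eta$. The inequalities of Jensen and Harris give
\[
\EE e^{-sZ_{\eta,l}}\ge\EE\big[e^{-sZ_{0,l}}e^{-sY}\big]\ge\EE e^{-sZ_{0,l}}\,\EE e^{-sY}\ge e^{-C\eta s}\,\EE e^{-sZ_{0,l}} .
\]
Let $l\to\infty$.

For (iii), note that $\nu Z_0$ is the martingale limit of the unique child of the root. Discarding the younger children of this child and using (i), we get $\phi(\nu s)/m\ge\phi(s)$. Conversely, with probability at least $c\eta$ the child has position at most $\eta$ and no younger children. So (i) and (ii) give $\phi(\nu s)/m\le\log(1/(c\eta))+\phi(s)+C\eta s$. Taking $\eta=1/(1+s)$, we obtain
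\[
0\le\phi(\nu s)-m\phi(s)\le C\log(2+s).
\]
Apply this at $\nu^js$, divide by $m^{j+1}$, and sum over $j\ge0$.
\end{proof}

\begin{lemma}\label{lem-rate}
The function $I$ is a continuous decreasing bijection of $(0,\infty)$, with $I(am/\nu)=mI(a)$ and $I(a)\asymp a^{-\beta/(1-\beta)}$. The supremum defining $I(a)$ is attained at some $s\le CI(a)^{1/\beta}$. The ratio $I(ya)/I(a)$ tends to $1$ uniformly in $a$ as $y\to1$, and it is bounded away from $0$, $1$ and $\infty$ for each fixed $y\neq1$. The function $\Lambda$ is continuous, $\Lambda(L)\asymp L/I^{-1}(L)^2$, and \eqref{eq-expansion} holds.
\end{lemma}

\begin{proof}
The function $\Phi$ is concave, increasing and positive on $(0,\infty)$, so its scaling relation gives $\Phi(s)\asymp s^\beta$. This yields the order of $I$ and the bound on the maximizer. The scaling of $I$ follows by substituting $\nu s$ for $s$. Since $I$ is convex, positive and tends to $0$, it is continuous and strictly decreasing. The ratio $I(ya)/I(a)$ is periodic in $\log a$, so the claims about it follow by compactness. Next,
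\[
\Lambda(L)=\max_{s,s'\in[0,1]}\frac{(2-s-s')L}{I^{-1}(sL)\,I^{-1}(s'L)},
\]
where the ratio extends continuously by $0$ to $ss'=0$. This gives the continuity and the order of $\Lambda$, and also $\Lambda(mL)=(\nu^2/m)\Lambda(L)$. Hence $\log_\nu\Lambda(L)-2\log_mL+\log_\nu L$ is a continuous $1$-periodic function of $\log_mL$, which is \eqref{eq-expansion}.
\end{proof}

\section{Short paths between two explored sets}\label{sec-paths}

From now on $k$ is an integer with $k=D_n+O(1)$, and
\[
L=\log n,\qquad H=L^{0.6},\qquad r=\lfloor L^{0.7}\rfloor,\qquad t_n=L^{-0.45},\qquad \en=e^{-L^{0.1}} .
\]
Note that $\nu^k=nL^{O(1)}$ and
\begin{equation}\label{eq-lambda}
\lambda:=c_*\nu^kk^{-3/2}/n=(1+o(1))\,\nu^{k-D_n}\Lambda(L).
\end{equation}

We use the P\'olya urn representation of \cite{BBCS14}, in the form of \cite[Theorem 5.10]{Hof24}; see also \cite[Section 2.1]{HZ25}. For $i\ge2$ let $\Gamma_i,\Gamma_i'$ be independent Gamma variables with shapes $\alpha$ and $b_i=(2i-3)m+(i-1)\delta$. Put $\psi_i=\Gamma_i/(\Gamma_i+\Gamma_i')$ and $\psi_1=1$. Given these variables, the slots choose their targets independently, and a slot of $\ell$ chooses $i<\ell$ with probability
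\[
p_{\ell i}=\psi_i\prod_{i<z<\ell}(1-\psi_z).
\]
We call $x_i=\log(n/i)$ the \emph{position} and $\Gamma_i$ the \emph{strength} of the vertex $i$. A \emph{cell} is a rectangle of a grid of mesh about $n^{-1/100}$ on $[0,L^{0.8}]\times[0,L^2]$. We fix a sufficiently small $\kappa=\kappa(m,\delta)>0$, and write $\Gamma$ for a $\mathrm{Gamma}(\alpha)$ variable.

\begin{lemma}\label{lem-env}
With probability $1-O(n^{-c})$ the following hold.
\begin{enumerate}
\item[\rm(E1)] $\Gamma_i\le L^2$ for $2\le i\le2n$.
\item[\rm(E2)] For $F(g)\in\{1,g,g^2,\one_{[1,2]}(g)\}$ and all intervals $J\subset[-\log2,(1-\kappa)L]$,
\[
\sum_{i:\,x_i\in J}F(\Gamma_i)/i=|J|\,\EE F(\Gamma)+O(n^{-\kappa/3}).
\]
\item[\rm(E3)] For $\lfloor n^\kappa\rfloor\le i<\ell\le2n$,
\[
p_{\ell i}=\big(1+O(n^{-\kappa/3})\big)\frac{\Gamma_i\,e^{-\theta(x_i-x_\ell)}}{(2m+\delta)\sqrt{i\ell}},\qquad \sum_{z\le i}p_{\ell z}=\big(1+O(n^{-\kappa/3})\big)(i/\ell)^\chi .
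\]
\item[\rm(E4)] Each cell $\mathcal C$ contains $n\int_{\mathcal C}e^{-x}dx\,\PP[\Gamma\in dg]+O(n^{0.6})$ of the points $(x_i,\Gamma_i)$.
\item[\rm(E5)] $\sum_{n/2\le\ell\le n}p_{\ell z}\ge n^{\gamma/2}$ for all $z\le n^{2\kappa}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Gamma tail bounds give (E1), and also $\Gamma_i'=(2m+\delta)i\,(1+O(Li^{-1/2}))$ for $\lfloor n^\kappa\rfloor\le i\le2n$. Hoeffding's inequality, with the $\Gamma_i$ truncated at $L^2$, and a union bound give (E2) and (E4). For $i$ in the above range, both $\psi_i$ and $-\log(1-\psi_i)$ equal $(1+O(L^2i^{-1/2}))\Gamma_i/((2m+\delta)i)$. So (E2) gives $\prod_{i<z<\ell}(1-\psi_z)=(1+O(n^{-\kappa/3}))(i/\ell)^\chi$. This product equals $\sum_{z\le i}p_{\ell z}$, and (E3) follows.

For (E5), we use $\PP[\psi_z<t]\le C(zt)^\alpha$ and $\EE\prod_{i=2}^n(1-\psi_i)^{-1}=\prod_{i=2}^n(1+\frac\alpha{b_i-1})=O(n^\chi)$. With probability $1-O(n^{-\kappa})$ we thus have $\psi_z\ge n^{-5\kappa}$ for all $z\le n^{2\kappa}$, and $\prod_{i=2}^n(1-\psi_i)\ge n^{-\chi-\kappa}$. The sum in (E5) is then at least $n^{\gamma-6\kappa}/2$.
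\end{proof}

\emph{From now on we condition on variables $\Gamma_i,\Gamma_i'$ satisfying} (E1)--(E5). All estimates are uniform in this conditioning. Note that
\begin{equation}\label{eq-pmax}
p_{\ell i}\le CL^2/i\quad\text{if }i>n^\kappa,\qquad\qquad p_{\ell i}\le n^{-0.4}\quad\text{if }\ell\ge n^{0.99}.
\end{equation}

Path counts will be compared with the density of a killed walk. For $\sigma,\tau\in\{+,-\}$, $x,y\ge0$ and $l\ge1$, put $y_0=x$, $y_l=y$ and
\[
K_l^{\sigma\tau}(x,y)=\sum_{\substack{\sigma_1,\dots,\sigma_l\in\{+,-\}\\ \sigma_1=\sigma,\ \sigma_l=-\tau}}\pp^{\,l-1-N}\qq^{\,N}\int_{[0,\infty)^{l-1}}\prod_{i=1}^l\theta e^{-\theta|y_i-y_{i-1}|}\one\{\sigma_i(y_i-y_{i-1})>0\}\,dy_1\cdots dy_{l-1},
\]
where $N$ is the number of sign changes in $\sigma_1,\dots,\sigma_l$. Clearly $K_l^{\sigma\tau}(x,y)=K_l^{\tau\sigma}(y,x)$.

\begin{lemma}\label{lem-kernel}
Uniformly in $x,y\ge0$ and $l\ge2$,
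\[
K_l^{\sigma\tau}(x,y)=\frac{\theta}{\sqrt{2\pi\qq}}\,\frac{f_\sigma(x)f_\tau(y)}{l^{3/2}}\Big(1+O\Big(\frac{1+x^2+y^2}l\Big)\Big)+O(e^{-cl}).
\]
\end{lemma}

\begin{proof}
By symmetry and continuity it suffices to treat $x>y>0$. Fix $y$, $\tau$ and $z\in(0,1)$, and let $u_\sigma(x)=\sum_{l\ge1}z^{l-1}K_l^{\sigma\tau}(x,y)$. Then $u$ is bounded and $u=K_1+z\mathcal Tu$, with $\mathcal T$ as in \eqref{eq-T}. So $u_-(0)=0$, and away from $y$,
\[
u_+'=\theta\big(u_+-z\pp u_+-z\qq u_-\big),\qquad u_-'=\theta\big(z\qq u_++z\pp u_--u_-\big).
\]
At $y$, the only discontinuity is a jump of $u_-$ by $\theta$ if $\tau=+$, and a jump of $u_+$ by $-\theta$ if $\tau=-$. The system has the solutions $e^{-\xi x}(R,1)$ and $e^{\xi x}(1,R)$, where
\[
\xi=\theta\sqrt{(1-z)(1-(\pp-\qq)z)},\qquad R=\frac{z\qq}{1-z\pp+\xi/\theta}.
\]
Put $s_+=1$ and $s_-=0$. Matching the solutions at $0$ and $y$ gives, for $x>y$,
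\begin{equation}\label{eq-green}
u_\sigma(x)=\theta R^{s_\sigma}e^{-\xi x}\,\frac{R^{1-s_\tau}e^{\xi y}-R^{1+s_\tau}e^{-\xi y}}{1-R^2}.
\end{equation}

Take $z_0>1$ close to $1$. On the disc $|z|\le z_0$ slit along $[1,z_0]$, the function $\xi$ is analytic and $\operatorname{Re}\xi\ge0$. The denominator of $R$ does not vanish, because $(1-z\pp)^2-\xi^2/\theta^2=z^2\qq^2$. Also $1-R^2=2(\xi/\theta)/(1-z\pp+\xi/\theta)$. Hence \eqref{eq-green} is analytic in the slit disc and is $O(|1-z|^{-1/2})$, uniformly in $x>y>0$.

On the upper side of the slit, at $z=t$, we have $\xi=-\mathrm i\omega$ and $R=e^{\mathrm i\zeta}$, where
\[
\omega=\theta\sqrt{2\qq(t-1)}\,\big(1+O(t-1)\big),\qquad \sin\zeta=\frac{\omega}{\theta\qq t},\qquad \zeta=\frac{\omega}{\theta\qq}\big(1+O(t-1)\big).
\]
There the imaginary part of \eqref{eq-green} is
\[
\frac{\theta\sin(\omega x+s_\sigma\zeta)\sin(\omega y+s_\tau\zeta)}{\sin\zeta}
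=\theta\sqrt{2(t-1)/\qq}\;f_\sigma(x)f_\tau(y)\Big(1+O\big((t-1)(1+x^2+y^2)\big)\Big).
\]
By Cauchy's formula, $K_l^{\sigma\tau}(x,y)$ is the integral of this against $\pi^{-1}t^{-l}dt$ over $[1,z_0]$, plus $O(z_0^{-l})$. Since $\int_1^{z_0}\sqrt{t-1}\,t^{-l}dt=\frac{\sqrt\pi}2l^{-3/2}(1+O(1/l))$, the lemma follows.
\end{proof}

We now count paths in the graph. Let $w,w'\in(n^\kappa,n]$ have $d_w,d_{w'}$ available slots; both numbers are $m$ unless specified. Consider the sequences $w=i_0,i_1,\dots,i_l=w'$ in $(n^\kappa,n]$ whose consecutive terms are distinct. Give a sequence the product of the $p_{\ell i}$ over its steps, multiplied by the number of choices of slots. This number has a factor $m(m-1)$, $m$ or $1$ for an inner term that is younger than two, one or none of its neighbors. It has a factor $d_w$ if $w>i_1$, and a factor $d_{w'}$ if $w'>i_{l-1}$. Let $N_l(w,w')$ be the sum over all sequences.

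Call a vertex \emph{low} if its position lies in $[0,H]$, and let $N_l^{\rm low}$ be the sum over the sequences all of whose terms are low. Put $e_+(w)=d_w$ and $e_-(w)=\varrho\Gamma_w$, and define
\[
\overline N_l(w,w')=\frac{2\nu^{l-1}}{\delta\varrho\sqrt{ww'}}\sum_{\sigma,\tau}e_\sigma(w)e_\tau(w')K_l^{\sigma\tau}(x_w,x_{w'}).
\]

\begin{lemma}\label{lem-count}
For $l\le k$ and $|t|\le t_0$,
\begin{align}
N_l(w,w')+\overline N_l(w,w')&\le CL^4\,\frac{\nu^l}{\sqrt{ww'}}\,e^{Ct^2l}e^{-t(x_{w'}-x_w)},\label{eq-Ntilt}\\
\big|N_l^{\rm low}(w,w')-\overline N_l(w,w')\big|&\le e^{-L^{0.14}}\frac{\nu^l}{\sqrt{ww'}}\,e^{t_n(x_w+x_{w'})}.\label{eq-Nlow}
\end{align}
\end{lemma}

\begin{proof}
For $i=0,1,2$ let $\mathbf m_i$ be the measure with mass $\Gamma_z^i/(z\,\EE\Gamma^i)$ at $x_z$, for each $z\in(n^\kappa,n]$. Insert (E3) into $N_l$. Each step contributes $(2/\delta)\theta e^{-\theta|x-y|}$, where $x,y$ are the positions of its ends. An inner term with $i$ younger neighbors is integrated against $\mathbf m_i$. For $i=0,1,2$ respectively, it carries the factor
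\[
m(m-1)=\tfrac\delta2\nu\qq\varrho,\qquad m\alpha=\tfrac\delta2\nu\pp,\qquad \alpha(\alpha+1)=\tfrac\delta2\nu\qq/\varrho .
\]
The total power of $\varrho$ is one less than the number of endpoints that are older than their neighbor. So, up to a factor $1+O(n^{-\kappa/4})$, the sum $N_l$ is given by the formula for $\overline N_l$ with each $dy_i$ replaced by the appropriate measure.

Let $F\ge0$ be unimodal. Its level sets are intervals, so (E2) gives
\begin{equation}\label{eq-unimodal}
\Big|\int_JF\,d\mathbf m_i-\int_JF\,dy\Big|\le Cn^{-\kappa/3}\sup F\qquad\text{for intervals }J\subset[0,(1-\kappa)L].
\end{equation}
Multiply each step by $e^{t(y_i-y_{i-1})}$ and integrate the inner positions one at a time, starting from the last. By \eqref{eq-unimodal}, each integration is dominated by $(1+Cn^{-\kappa/3})\mathbf M(t)$, whichever of the measures is used. The final step has tilted density at most $\theta$. So \eqref{eq-matrix} bounds the kernel by $Ce^{Ct^2l}e^{-t(y-x)}$, and \eqref{eq-Ntilt} follows from (E1).

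For \eqref{eq-Nlow}, suppose first that $w$ or $w'$ is not low. Then $N_l^{\rm low}=0$, and the claim follows from \eqref{eq-Ntilt} with $t=0$, since $t_nH=L^{0.15}$. Otherwise, replace the measures on $[0,H]$ by Lebesgue measure, one index at a time. The integrand is unimodal in $y_i$, and the two factors containing $y_i$ have product at most $\theta^2$. The remaining integral splits into two walks of total mass $O(1)$. By \eqref{eq-unimodal}, the kernel changes by $O(ln^{-\kappa/3})$ in all. Finally, removing the restriction $y_i\le H$ adds at most
\[
Cl\,e^{Ct_n^2l}e^{t_n(x+y)}\int_H^\infty e^{-2t_nz}dz\le e^{-L^{0.15}}e^{t_n(x+y)},
\]
as one sees by splitting the walk at a point $z>H$ and tilting both parts.
\end{proof}

An \emph{exploration} starts from given vertices, which count as \emph{discovered}, and makes a sequence of queries. A query either asks for the target of a slot, or \emph{tests} whether a slot points to a specified discovered vertex. When a target is learned, the slot is \emph{revealed} and both of its ends are discovered. Given the history of the queries, the unrevealed slots are independent, and each is conditioned to avoid some discovered vertices.

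A history is \emph{admissible} if it has at most $e^{L^{0.9}}$ discovered vertices and only slots of vertices $\ell\ge n^{0.99}$ have been queried. By \eqref{eq-pmax}, the conditioning then multiplies each $p_{\ell i}$ that is not set to zero by $1+O(n^{-1/3})$.

A \emph{tip} is a discovered vertex $w$ with $0\le x_w\le L^{0.8}$ and $d_w\ge m-1$ unrevealed slots, such that no slot has been tested against $w$. For a set $A$ of tips, put
\[
W(A)=\nu^{-r}\sum_{w\in A}h(x_w,\Gamma_w,d_w),\qquad Q(A)=\nu^{-r}\sum_{w\in A}e^{(1/2+t_n)x_w}.
\]
We call $A$ \emph{tame} if $Q(A)\le L^{C}$, where the exponent $C$ is arbitrary but fixed. A path in $\{1,\dots,n\}$, with a slot specified for each edge, is \emph{fresh} if its slots are unrevealed and its inner vertices are undiscovered. A \emph{link} from $A$ to $B$ is a fresh path of length at most $k-2r$ from $A$ to $B$. Set
\[
\mu(A,B)=\sum_{w\in A,\,w'\in B}\ \sum_{l=1}^{k-2r}\overline N_l(w,w').
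\]

\begin{proposition}\label{prop-link}
Condition on an admissible history, and let $A,B$ be disjoint tame sets of tips.
\begin{enumerate}
\item[\rm(i)] $\mu(A,B)=(1+o(1))\lambda W(A)W(B)+o(1)$.
\item[\rm(ii)] The probability that $G_n$ contains no link from $A$ to $B$ is at most $e^{-\mu(A,B)+\en}$. Let $(A',B')\ne(A,B)$ be a second such pair, with the four sets disjoint except that possibly $A'=A$ or $B'=B$. Then the probability that neither pair has a link is at most $e^{-\mu(A,B)-\mu(A',B')+\en}$.
\item[\rm(iii)] Let $\cR\subset[n/2,n]$ with $|\cR|\le n^{1-c}$. With probability at least $e^{-\mu(A,B)-\en}$, the graph $G_n$ contains no link from $A$ to $B$, and no fresh path of length at most $2r$ from $A\cup B$ to an undiscovered vertex of $\cR$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use two standard inequalities. Take finitely many events $E_i$, each determined by a set of slots, and write $i\sim i'$ if $i\ne i'$ and these sets meet. Put
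\[
\bar\mu=\sum_i\PP[E_i],\qquad \Delta=\sum_{\{i,i'\}:\,i\sim i'}\PP[E_i\cap E_{i'}],\qquad \Delta'=\max_i\Big(\PP[E_i]+\sum_{i'\sim i}\PP[E_{i'}]\Big).
\]
If $\Delta'\le1/4$, then
\begin{equation}\label{eq-suen}
\exp\big(-(1+C\Delta')\bar\mu\big)\le\PP[\text{no $E_i$ occurs}]\le\exp\big(-\bar\mu+\Delta e^{2\Delta'}\big).
\end{equation}
The upper bound is Janson's form of Suen's inequality \cite{Jan98}. The lower bound is the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS16} with parameters $(1+4\Delta')\PP[E_i]$. We also use repeatedly that, by tameness,
\begin{equation}\label{eq-tame}
\sum_{w\in A,\,w'\in B}\ \sum_{l\le k-2r}\frac{\nu^l}{\sqrt{ww'}}\,e^{t_n(x_w+x_{w'})}\le C\frac{\nu^k}nQ(A)Q(B)=L^{O(1)},\qquad |A|,|B|\le L^{O(1)}\nu^r .
\end{equation}

\emph{Step 1: proof of} (i). By \eqref{eq-Ntilt} with $t=0$ and \eqref{eq-tame}, the terms with $l<k-2r-\sqrt L$ contribute $o(1)$ to $\mu(A,B)$. The tips of position above $L^{0.48}$ contribute at most $L^{O(1)}e^{-L^{0.03}}$ to each of $\mu(A,B)$, $W(A)$ and $W(B)$. For the other terms we have $l\sim k$ and $x_w^2,x_{w'}^2=o(l)$. Since $w^{-1/2}=n^{-1/2}e^{x_w/2}$, Lemma~\ref{lem-kernel} shows that these terms sum to
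\[
(1+o(1))\,\frac{2\theta}{\delta\varrho\sqrt{2\pi\qq}}\,\frac{\nu^{k}}{(\nu-1)\,k^{3/2}\,n}\,W(A)W(B)+o(1).
\]
As $2\theta/\delta=1/(2m+\delta)$, this is (i).

\emph{Step 2: the mean number of low links.} Call a link low if all its vertices are low. By \eqref{eq-Nlow} and \eqref{eq-tame}, replacing $\overline N_l$ by $N_l^{\rm low}$ changes $\mu(A,B)$ by $o(\en)$. For low vertices $z,z'$, \eqref{eq-Ntilt} gives
\begin{equation}\label{eq-crude}
N_l(z,z')\le e^{O(H)}\nu^l/n .
\end{equation}
Split a sequence at a discovered inner term, or at both visits to a repeated inner term. By \eqref{eq-crude}, the sequences having such a term contribute at most $\nu^ln^{-2+o(1)}$ to $N_l^{\rm low}(w,w')$, and hence $n^{-1+o(1)}$ in total. The other sequences are low links. The conditioning changes their probabilities by a factor $1+O(kn^{-1/3})$. So the expected number of low links is $\mu(A,B)+o(\en)$, and this is at most $L^{O(1)}$.

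\emph{Step 3: proof of} (ii). Apply \eqref{eq-suen} to the low links of the one or two pairs. By \eqref{eq-crude} and \eqref{eq-tame}, the low links through a given tip have total probability at most $e^{O(H)}\nu^{-r}$. Those through a given inner vertex have total probability at most $n^{-1+o(1)}$. Hence $\Delta'\le e^{O(H)}\nu^{-r}$.

Now fix a low link $\pi$. Let $\pi'\ne\pi$ be a low link that shares a slot with $\pi$ and can occur together with it. Then they share an edge. Decompose $\pi'$ into maximal runs of edges of $\pi$, and $s$ maximal segments of other edges. We have $s\ge1$, since the inner vertices of $\pi$ are not tips. There are at most $s+1$ runs, and each is a subpath of $\pi$. So the runs and the lengths of the segments can be chosen in at most $k^{O(s)}$ ways.

Once they are chosen, every end of a segment is determined, except for those that are ends of $\pi'$. There are $e\le2$ such ends, each with at most $L^{O(1)}\nu^r$ choices. Since there is at least one run, $e\le1$ when $s=1$. The lengths of the segments add up to at most $k-2r$. So \eqref{eq-crude} gives
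\[
\sum_{\pi'}\PP[\pi'\mid\pi]\le\frac{e^{O(H)}}n\,\nu^{k-r}+\sum_{s\ge2}\Big(\frac{e^{O(H)}}n\Big)^s\nu^k\le e^{O(H)}\nu^{-r}.
\]
Thus $\Delta\le e^{O(H)}\nu^{-r}=o(\en)$, and (ii) follows.

\emph{Step 4: proof of} (iii). It suffices to exclude the low links and the following three families of fresh paths.

The first family consists of the links that stay in $(n^\kappa,n]$ and are not low. Split such a link at a vertex $z$ with $x_z>H$, and apply \eqref{eq-Ntilt} with $t=\pm t_n$ to the two parts. If $z$ is an endpoint, use $1\le e^{t_n(x_z-H)}$ instead. Since $\sum_{z\le n}1/z=O(L)$, the total probability is at most $L^{O(1)}e^{CL^{0.1}-L^{0.15}}$ by \eqref{eq-tame}.

The second family consists of the paths of length at most $k/2$ from $A\cup B$ that end at their first visit to $[1,n^\kappa]$. Fix $t\in(0,t_0]$ so small that $Ct^2k\le tL/2$ in \eqref{eq-Ntilt}; we may assume $\kappa\le t/10$. There are $n^{o(1)}$ tips, each with label $n^{1-o(1)}$. Sum over the last vertex $z>n^\kappa$, using (E3) for the final step. The total probability is at most
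\[
n^{-0.4}+n^{o(1)}\nu^{k/2}n^{t/2}\sum_{z>n^\kappa}n^{-1/2-t}z^{-1/2+t}(n^\kappa/z)^\chi\le n^{-\kappa},
\]
where the first term accounts for paths of length one. Here we used $t<\theta$ and $\nu^{k/2}=n^{1/2+o(1)}$. Any link that meets $[1,n^\kappa]$ contains a path of this family, and so does any fresh path of length at most $2r$ from $A\cup B$ that meets this set.

The third family consists of the paths of length at most $2r$ from $A\cup B$ to $\cR$ within $(n^\kappa,n]$. By \eqref{eq-Ntilt}, their total probability is at most $n^{o(1)}|\cR|/n$.

Together the three families have total probability at most $e^{-L^{0.13}}$. Adding them to the low links increases $\bar\mu$ and $\Delta'$ by at most this amount. The lower bound in \eqref{eq-suen} now gives (iii).
\end{proof}

\section{Slow growth of neighborhoods in the graph}\label{sec-local}

Put $a_n=I^{-1}(L)$, so that $a_n\to0$ and $\Lambda(L)a_n^2\asymp L$. We use two small constants $\eps_1$ and $\eta$, and we set
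\[
j=\lfloor\log_m(\eps_1L)\rfloor .
\]
Every exploration below, apart from the one in Lemma~\ref{lem-hub}, discovers $e^{O(L^{0.8})}$ vertices and queries only slots of vertices of position at most $L^{0.8}$. So its history is always admissible. We allow a set $\cR\subset[n/2,n]$ of at most $n^{1-c}$ \emph{reserved} vertices, which is empty except in the lower bound.

\begin{definition}[Blocks]
Take an unrevealed slot of a discovered vertex $u$ with $-1/2\le x_u\le C\log L$, and an integer $l\in[r/2,r]$. The \emph{block of depth $l$} from this slot is explored as follows. Reveal the slot. If its target exceeds $n$, the block is empty; otherwise the target forms generation $1$. Then \emph{open} the vertices $w$ of generations $1,\dots,l-1$ in turn. To open $w$, reveal its unrevealed slots, and test the slots of all undiscovered vertices in $(w,n]$ against $w$. The newly discovered vertices are the children of $w$.

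The block \emph{fails}, and stops at once, if it reaches a reserved or previously discovered vertex, a vertex of position above $L^{0.8}$, or more than $e^{L^{0.8}}$ vertices. It also fails if the sum of $\nu^{-l}e^{(1/2+t_n)x_w}$ over generation $l$ exceeds $Le^{x_u}$. If it does not fail, generation $l$ is its set of tips, and its \emph{weight} is the sum of $\nu^{-l}h(x_w,\Gamma_w,d_w)$ over them. An empty or failed block has no tips and weight $0$.
\end{definition}

Later blocks do not query the slots of earlier tips, nor do they test slots against them. So tips remain tips. For $x<0$, let $Z_{x,l}$ be $Z_{0,l}$ with probability $e^{\chi x}$ and $0$ otherwise. By lack of memory, this describes a root of type $(x,0,1)$ whose child is deleted if its position is negative.

\begin{lemma}\label{lem-block}
Given the preceding history, a block can be coupled with the limiting tree so that, with probability $1-o(1)$, it does not fail and has weight $(1+o(1))Z_{x_u,l}$. The errors are uniform in the history and in the starting slot.
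\end{lemma}

\begin{proof}
By \eqref{eq-tilt-tree} and Markov's inequality, with probability $1-o(1)$ the tree satisfies
\[
\sum_{|w|\le l}e^{x_w/2}\le e^{L^{0.8}/3},\qquad \nu^{-l}\sum_{|w|=l}e^{(1/2+t_n)x_w}\le\tfrac12Le^{x_u},
\]
and all its strengths up to generation $l$ are at most $L^2$. On this event it has at most $e^{L^{0.8}/3}$ particles up to generation $l$, all of position at most $\frac23L^{0.8}$.

We match vertices with particles so that matched points $(x,g)$ lie in the same cell. Suppose that a vertex $w$ is matched with a particle at $(x,g)$. By (E3), a slot of $w$ chooses $i\in(n^\kappa,w)$ with probability
\[
\big(1+O(n^{-\kappa/3})\big)\frac{\Gamma_i\,e^{\gamma x_i+\chi x_w}}{(2m+\delta)n},
\]
and the same formula with $i$ and $w$ exchanged holds for a slot of $i>w$ to choose $w$. By (E4), summing over the vertices $i$ in a cell amounts to integrating against $ne^{-y}dy\,\PP[\Gamma\in dg']$. For a slot of $w$, this gives the law
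\[
\chi e^{-\chi(y-x)}dy\cdot\frac{g'}\alpha\,\PP[\Gamma\in dg']\qquad(y>x),
\]
which is that of an older child. For the vertices having a slot that points to $w$, it gives the intensity $\gamma ge^{\gamma(x-y)}dy\,\PP[\Gamma\in dg']$ on $y<x$, which is that of the younger children. For the first slot, negative positions form one more cell, whose probability is given by (E3).

We sum the errors in these approximations over all cells. All densities involved and their derivatives are $n^{o(1)}$, and each probability $p_{\ell i}$ involved is $n^{-1+o(1)}$. The errors in (E4) contribute $n^{0.62-1+o(1)}$. The mesh, including the column of cells containing $x$, contributes $n^{-1/100+o(1)}$. The relative errors from (E3) and from the conditioning contribute $n^{-\kappa/3+o(1)}$. Discovered and reserved vertices contribute $n^{-c+o(1)}$. The tests of different vertices are independent, and replacing their Bernoulli outcomes by Poisson variables costs $n^{-1+o(1)}$.

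Hence the children of $w$ can be matched with those of the particle, except with probability $n^{-c'}$ for some $c'>0$. Only $n^{o(1)}$ steps are needed, so the whole matching succeeds with probability $1-o(1)$. Within a cell, both $h$ and $e^{(1/2+t_n)x}$ vary by a factor $1+o(1)$. This proves the lemma.
\end{proof}

We first use blocks to bound weights from below. Very old vertices need a separate treatment. Given a constant $C_1\ge2$, put $X=\gamma^{-1}(C_1+1)\log L$. Call $z$ a \emph{hub} if $x_z>X$ and $\sum_{n/2\le\ell\le n}p_{\ell z}\ge4L^{C_1}$. When the slots of a set of vertices are revealed, we call a slot a \emph{defect} if its target has already been discovered.

\begin{lemma}\label{lem-hub}
There is a constant $C_0$, not depending on $C_1$, such that with probability $1-O(1/n)$ every vertex of position above $X$ is within distance $C_0\log L$ of a hub.
\end{lemma}

\begin{proof}
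By (E5), every $z\le n^{2\kappa}$ is a hub. By (E3), so is every $z>n^\kappa$ with $x_z>X$ and $\Gamma_z\ge1$. Starting from a vertex of position above $X$, reveal slots in breadth-first order, until a hub is found or $\lceil L^2\rceil$ slots have been revealed.

Each revealed slot belongs to some $\ell>n^{2\kappa}$. By (E2) and (E3), it lands with probability at least $c$ on a vertex of $[\ell/2,\ell)$ with strength in $[1,2]$, which is a hub. By \eqref{eq-pmax}, it is a defect with probability at most $n^{-\kappa}$. So with probability $1-O(n^{-2})$, a hub is found and there are fewer than $K_0=\lceil3/\kappa\rceil$ defects.

No level of the search is empty, because the oldest vertex of the completed levels lies in the last of them and its targets are new. With fewer than $K_0$ defects, one of any $K_0$ consecutive groups of $\lceil2\log_mL\rceil+1$ levels has no defect. That group alone would contain more than $\lceil L^2\rceil$ slots. So the search ends within $K_0(\lceil2\log_mL\rceil+1)$ levels. A union bound completes the proof.
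\end{proof}

Put $j_*=\lceil\log_mL+C_0\log L\rceil+1$, and fix $C_1$ so that $\nu^{j_*}\le L^{C_1-2}$. We define two explorations.
\begin{itemize}
\item For a hub $z$, test the slots $(\ell,1)$ of the undiscovered $\ell\in[n/2,n]$ against $z$, until $\lceil L^{C_1}\rceil$ of them point to $z$ or none remain. Then run a block of depth $r-j_*$ from the slot $(\ell,2)$ of each vertex found.
\item For a vertex $v$ with $-\eta\le x_v\le X$, reveal slots in breadth-first order until all vertices within $j$ steps are discovered. These form the \emph{top} of $v$. Abandon the exploration as soon as a vertex of position above $X$ appears. If none does, call $v$ \emph{regular}, and run a block of depth $r-j$ from each slot of each vertex at depth $j$.
\end{itemize}
Hubs and regular vertices are called \emph{sources}. The tips of all the blocks of a source $z$ form a tame set $A_z$, and we write $W_z=W(A_z)$.

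\begin{lemma}\label{lem-upper-tail}
Fix $K\ge2$ and $\eps_0>0$. If $\eps_1$ is small enough, and then $\eta$ is small enough, the following holds for all $a\in[a_n/2,2Ka_n]$. Conditionally on the history up to the completion of the top of a regular vertex $v$,
\[
\PP[W_v\le a]\le\begin{cases}e^{-I(a)+\eps_0L}&\text{if the top has no defect,}\\ e^{-I(2a)/2+\eps_0L}&\text{if the top has one defect.}\end{cases}
\]
Also, a hub $z$ explored on its own satisfies $\PP[W_z<1]\le e^{-cL^2}$.
\end{lemma}

\begin{proof}
Suppose there is no defect. Then $\nu^jW_v$ is the sum of the weights of $m^{j+1}$ blocks. Let $s$ attain the supremum defining $I(a)$, and put $s'=s\nu^{-j}$. By Lemma~\ref{lem-rate}, $s'\le S:=C\eps_1^{-1/\beta}$, where $C$ does not depend on $\eps_1$ or $\eta$. Choose $\eta\le e^{-\phi(S)/m}$. By Lemmas~\ref{lem-block} and~\ref{lem-laplace}(i), the weight $Z$ of each block satisfies, given the past,
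\[
\EE e^{-s'Z}\le e^{-\phi(s')/m}+\eta+o(1)\le e^{1-\phi(s')/m}.
\]
Markov's inequality and Lemma~\ref{lem-laplace}(iii) give
\[
\PP[W_v\le a]\le\exp\big(sa-m^j\phi(s')+m^{j+1}\big)\le\exp\big(-I(a)+C\eps_1\log(1/\eps_1)L\big).
\]
With one defect, at least half of the blocks remain. The same argument then applies, with $s$ chosen optimally for $I(2a)$.

For a hub, Chernoff's bound shows that $\lceil L^{C_1}\rceil$ vertices are found except with probability $e^{-cL^2}$. Each block satisfies $\EE e^{-Z}\le1-c$ given the past. So the block weights sum to less than $\nu^{j_*}\le L^{C_1-2}$ with probability at most $e^{-cL^2}$.
\end{proof}

We now construct vertices of small weight. For $0\le i\le j$ let
\[
J_i=\big[\tfrac\eta2+\eta2^{i-j-2},\ \tfrac\eta2+\eta2^{i-j-1}\big)\subset[\eta/2,\eta).
\]
Assume that all reserved vertices have position in $J_0$ and strength in $[1,2]$. By (E2), there are at least $n/L^2$ vertices with these two properties.

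Let $T$ be a rooted tree of depth $r$ on a subset of $\{1,\dots,n\}$, with a slot specified for each edge. Write $[T]$ for the event that the edges of $G_n$ incident to the vertices of $T$ of depth less than $r$ are exactly the edges of $T$. Let $A_T$ be the set of vertices of depth $r$. We call $T$ \emph{$a$-slow} if $\PP[[T]]>0$ and the following hold:
\begin{itemize}
\item its root is its only reserved vertex;
\item it has at most $e^{2L^{0.8}}$ vertices, all of position at most $L^{0.8}$;
\item $Q(A_T)\le L^3$ and $W(A_T)\le a$.
\end{itemize}
Conditioning on $[T]$ for a bounded number of disjoint slow trees gives an admissible history, in which each $A_T$ is a tame set of tips.

\begin{lemma}\label{lem-slow}
Fix $K\ge2$ and $\eps_0>0$. Let $\eps_1$ be small enough and put $\eta=\eps_1^{1/\beta}$. For $u\in\cR$ and $a\in[a_n,Ka_n]$, with probability at least $e^{-I(a)-\eps_0L}$ the event $[T]$ occurs for some $a$-slow tree $T$ rooted at $u$. The same bound holds conditionally on $[T']$, with $T$ required to be disjoint from $T'$, for any slow tree $T'$ with another root.
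\end{lemma}

\begin{proof}
In the conditional case, regard the vertices of $T'$ as discovered. The constants in this proof do not depend on $\eps_1$.

First reveal the top of $u$. We require that, for $1\le i\le j$, each slot at depth $i-1$ lands on a new unreserved vertex with position in $J_i$ and strength in $[1,2]$. By (E2) and (E3), each slot does so with conditional probability at least $c\eta2^{i-j}$. Next, test all unrevealed slots of $G_n$ against each vertex of the top, and require negative answers. For each vertex, the expected number of positive answers is at most $2(e^{\gamma\eta}-1)+o(1)\le1/2$. All these requirements hold with probability at least
\begin{equation}\label{eq-topcost}
2^{-2m^j}\prod_{i=1}^j(c\eta2^{i-j})^{m^i}\ge\exp\big(-C\eps_1\log(1/\eps_1)L\big).
\end{equation}

Now run the $m^{j+1}$ blocks of depth $r-j$ from the slots at depth $j$. Put $a'=a(\nu/m)^j$. We want no block to fail, and we want their average weight to be at most $a'/m$. Since $I(a')=m^{-j}I(a)\asymp1/\eps_1$, we have $a'\asymp\eps_1^{1/\beta-1}$, and so $\eta\le C\eps_1a'$. Choose $y\in[(1-2\eps_1)a',(1-\eps_1)a']$ from a finite set that does not depend on $n$. By Lemma~\ref{lem-laplace},
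\[
\sup_{s\ge0}\big(-\log\EE e^{-sZ_\eta}-sy/m\big)\le I(y-C\eta)/m .
\]
By Cram\'er's theorem there is a power $N$ of $m$, independent of $n$, with the following property. The average of $N$ independent copies of $Z_\eta$ is less than $(1+\eps_1/2)y/m$ with probability at least
\[
2\exp\big(-N(I(y-C\eta)/m+1)\big).
\]

Divide the blocks into groups of $N$. They all start at positions in $[0,\eta]$. Apply Lemmas~\ref{lem-block} and~\ref{lem-laplace}(i), and the convergence $Z_{\eta,l}\to Z_\eta$. Given the past, a group then has no failure and has average weight at most $a'/m$ with at least half of the above probability. So all groups succeed with probability at least
\begin{equation}\label{eq-blockcost}
\exp\big(-m^jI(y-C\eta)-m^{j+1}\big)\ge\exp\big(-I((1-C\eps_1)a)-m\eps_1L\big).
\end{equation}

Finally, test the unrevealed slots of all discovered vertices against all opened vertices. By \eqref{eq-pmax}, all answers are negative with probability $1-o(1)$. The explored tree $T$ is then $a$-slow, and $[T]$ holds. Multiply \eqref{eq-topcost} and \eqref{eq-blockcost}, and use Lemma~\ref{lem-rate} with $\eps_1$ small.
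\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

We prove both bounds simultaneously for all graphs whose size lies in a short multiplicative interval. This is what gives an almost sure statement.

\begin{proposition}\label{prop-upper}
For every $\eps>0$ there is $\eta>0$ such that, with probability $1-O(n^{-c})$, we have $\diam(G_{n'})\le\lceil D_n+\eps\rceil$ for all $n'\in[n,e^\eta n]$.
\end{proposition}

\begin{proof}
Let $k=\lceil D_n+\eps\rceil$. By \eqref{eq-lambda}, there is a constant $\zeta\in(0,1/4]$ with $\lambda\ge(1-\zeta)^{-4}\Lambda(L)$. Fix $K\ge2$ with $K\lambda a_n^2\ge5L$. Take $\eps_0$ small in terms of $\zeta$ and $K$, and take $\eps_1,\eta$ from Lemma~\ref{lem-upper-tail}.

Explore each source on its own. Let $\mathcal G$ be the event that the conclusion of Lemma~\ref{lem-hub} holds and that
\begin{equation}\label{eq-good}
\begin{gathered}
\text{every source $z$ has $W_z\ge(1-\zeta)a_n$,}\\
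\text{and every source with $W_z<Ka_n$ is a regular vertex without defect.}
\end{gathered}
\end{equation}
A top has $O(L)$ slots, and by \eqref{eq-pmax} each is a defect with conditional probability $n^{-1+o(1)}$. So a given top has a defect with probability at most $n^{-1+o(1)}$, and two defects with probability at most $n^{-2+o(1)}$. By Lemmas~\ref{lem-hub}, \ref{lem-upper-tail} and~\ref{lem-rate},
\[
\PP[\mathcal G^c]\le n^{-1+o(1)}+n^{o(1)}e^{-I(2Ka_n)/2+\eps_0L}+2ne^{-I((1-\zeta)a_n)+\eps_0L}=O(n^{-c}).
\]
On $\mathcal G$, every vertex $v\le e^\eta n$ is regular or lies within distance $j_*-1$ of a hub. So $v$ has a source, itself or that hub, whose discovered vertices are all within distance $r$ of $v$ in $G_{\max(n,v)}$.

Fix two distinct vertices $z,z'$. Call the pair \emph{bad} if both are sources satisfying the conditions in \eqref{eq-good}, their explorations share no vertex, and there is no link from $A_z$ to $A_{z'}$. If $\mathcal G$ holds and no pair is bad, then any $u,v\le n'$ are within distance $r+(k-2r)+r=k$ in $G_{n'}$. It remains to show that a given pair is bad with probability $O(n^{-2-c})$.

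Explore $z$, and then explore $z'$ while regarding the vertices already found as discovered. If the separate explorations share no vertex, this procedure reproduces both of them. Given its history, Proposition~\ref{prop-link} bounds the probability of having no link by
\[
\exp\big(-(1-o(1))\lambda W_zW_{z'}+1\big).
\]
If one weight is at least $Ka_n$ and the other is at least $\frac34a_n$, this is at most $n^{-3}$.

Otherwise, for a bad pair, both vertices are regular without defect. Moreover $W_z\in[(1-\zeta)a,a]$ and $W_{z'}\in[(1-\zeta)b,b]$ for some $a,b$ in the set $\{(1-\zeta)^{-i}a_n:i\ge0\}\cap[a_n,2Ka_n]$, which has bounded size. Apply Lemma~\ref{lem-upper-tail} first to $z$ and then to $z'$. For given $a,b$, the probability of this case is at most
\[
\exp\big(-I(a)-I(b)+2\eps_0L-(1+\zeta)\Lambda(L)ab+1\big)\le\exp\big(-2L-\zeta\Lambda(L)a_n^2+2\eps_0L+1\big),
\]
where we used \eqref{eq-Lambda}. Since $\Lambda(L)a_n^2\asymp L$, this is $O(n^{-2-c})$ for small $\eps_0$.
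\end{proof}

\begin{proposition}\label{prop-lower}
For every $\eps>0$ there is $\eta>0$ such that, with probability $1-O(\en)$, we have $\diam(G_{n'})>D_n-\eps$ for all $n'\in[e^{-\eta/2}n,n]$.
\end{proposition}

\begin{proof}
Let $k=\lfloor D_n-\eps\rfloor$, so that $\lambda\le(1-\zeta)\Lambda(L)$ for some constant $\zeta\in(0,1)$. Let $(a_*,b_*)$ attain the maximum in \eqref{eq-Lambda}. Then $a_*,b_*\ge a_n$ and $\Lambda(L)a_*b_*\le2L$, so $a_*,b_*\asymp a_n$. Put $a=(1+\zeta/4)a_*$ and $b=(1+\zeta/4)b_*$. By Lemma~\ref{lem-rate} and Proposition~\ref{prop-link}(i), there is a constant $c_0>0$ such that
\begin{equation}\label{eq-slack}
I(a),\,I(b)\le(1-c_0)L,\qquad I(a)+I(b)+\mu_{\max}\le(2-c_0)L .
\end{equation}
Here $\mu_{\max}=(1+o(1))\lambda ab$ is an upper bound for $\mu(A,B)$ over tame sets with $W(A)\le a$ and $W(B)\le b$.

Take $\eps_0=c_0/10$, and take $\eps_1,\eta$ from Lemma~\ref{lem-slow}. Choose disjoint sets $U,V$, each of $\lfloor n^{1-c_0/10}\rfloor$ vertices with position in $J_0$ and strength in $[1,2]$. Reserve $\cR=U\cup V$. It suffices to find $u\in U$ and $v\in V$ with $\dist_{G_n}(u,v)>k$, because both belong to every $G_{n'}$ in question and distances only decrease as the graph grows.

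We first note that at most four disjoint slow trees $T_i$ satisfy
\begin{equation}\label{eq-product}
\PP\Big[\bigcap_i[T_i]\Big]=\big(1+O(n^{-1/2})\big)\prod_i\PP[[T_i]].
\end{equation}
Indeed, let $y_{s,i}$ be the probability that the slot $s$ points to a vertex of $T_i$ of depth less than $r$. By \eqref{eq-pmax}, $y_{s,i}\le n^{-1+o(1)}$. The probability of $[T_i]$ is the product of the probabilities of its edges and of the factors $1-y_{s,i}$ over all other slots of $G_n$. In the joint probability, the $n^{o(1)}$ factors belonging to slots of the other trees disappear. For the remaining $O(n)$ slots, $\prod_i(1-y_{s,i})$ is replaced by $1-\sum_iy_{s,i}$. Both changes give a relative error $n^{-1+o(1)}$.

Below, $T$ ranges over $a$-slow trees with root $u\in U$, and $T'$ over $b$-slow trees with root $v\in V$. Put
\[
M_U=\sum_T\PP[[T]],\qquad M_V=\sum_{T'}\PP[[T']],\qquad \Sigma=\sum_{T,T'\text{ disjoint}}\PP[[T]]\,\PP[[T']].
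\]
By Lemma~\ref{lem-slow} and \eqref{eq-product}, we have $M_U\ge|U|e^{-I(a)-\eps_0L}$ and $\Sigma\ge\frac12M_U|V|e^{-I(b)-\eps_0L}$, and likewise with the roles exchanged. So \eqref{eq-slack} gives
\begin{equation}\label{eq-Sigma}
M_U+M_V+e^{\mu_{\max}}\le Cn^{-c_0/2}\,\Sigma .
\end{equation}

For disjoint $T,T'$, let $F(T,T')$ be the event that $[T]$ and $[T']$ hold, that $\dist_{G_n}(u,v)>k$, and that no other reserved vertex is within distance $2r$ of $u$ or $v$. Define the weighted count
\[
Y=\sum_{T,T'\text{ disjoint}}e^{\mu(A_T,A_{T'})}\,\one_{F(T,T')}.
\]

Condition on $[T]\cap[T']$. A geodesic of length at most $k$ from $u$ to $v$ contains a link from $A_T$ to $A_{T'}$. A path of length at most $2r$ from $u$ or $v$ to another reserved vertex leaves $T\cup T'$ for the last time at a tip, and is fresh from there on. So Proposition~\ref{prop-link}(iii) and \eqref{eq-product} give
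\[
\EE Y\ge(1-O(\en))\,\Sigma .
\]

If two of the events $F$ occur together, then any two of their trees are equal or disjoint, because distinct roots are at distance more than $2r$. Also, $F(T,T')$ excludes links from $A_T$ to $A_{T'}$. We apply Proposition~\ref{prop-link}(ii) and \eqref{eq-product}, distinguishing whether the two events have two trees, one tree or no tree in common. This gives
\[
\EE Y^2\le(1+O(\en))\big(e^{\mu_{\max}}\Sigma+(M_U+M_V)\Sigma+\Sigma^2\big).
\]
By \eqref{eq-Sigma} and Chebyshev's inequality, $\PP[Y=0]=O(\en)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Lemma~\ref{lem-env}, both propositions also hold without conditioning on the urn variables. Fix $\eps>0$, and let $\eta\le\eps$ be small enough for both. Their failure probabilities are summable along the sequence $n_i=\lfloor e^{i\eta/4}\rfloor$. By the Borel--Cantelli lemma, almost surely both conclusions hold at $n_i$ for all large $i$.

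The expansion \eqref{eq-expansion} was proved in Lemma~\ref{lem-rate}. It shows that $|D_n-D_{n_i}|$ and $|D_n-D_{n_{i+1}}|$ are at most $\eps$ for $n_i\le n\le n_{i+1}$ and large $i$. Hence almost surely
\[
\lceil D_n-2\eps\rceil\le\diam(G_n)\le\lceil D_n+2\eps\rceil
\]
for all large $n$. Let $\eps\to0$ along a sequence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
By \eqref{eq-expansion}, $D_n-\log_\nu n$ varies by $o(1)$ over $n\in[N,2N]$. So the proportion of these $n$ for which $D_n$ is within $\eps$ of an integer is $O(\eps)+o(1)$. Together with Theorem~\ref{thm-main}, this gives (i).

For (ii), repeat the proof of Proposition~\ref{prop-upper} with $k=\lfloor D_n\rfloor-2$ and $\zeta=1/4$. We still have $\lambda\asymp\Lambda(L)$, so we can fix $K$ with $K\lambda a_n^2\ge5L$. The event $\mathcal G$ still has probability $1-o(1)$. With probability $1-o(1)$, no pair in which one weight is at least $Ka_n$ is bad. By \eqref{eq-good} and Lemma~\ref{lem-upper-tail}, the source of the vertex $n$ has weight at least $Ka_n$ with probability $1-o(1)$. So with probability $1-o(1)$, the vertex $n$ is within distance $k$ of every vertex of $G_n$.

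By Theorem~\ref{thm-main}, $k\le\diam(G_{n-1})$ with probability $1-o(1)$. Distances between the first $n-1$ vertices do not increase when the vertex $n$ is added. Hence
\[
\PP[\diam(G_n)\le\diam(G_{n-1})]\to1 .
\]
A sequence $(d_n)$ as in (ii) would therefore be eventually nonincreasing. This contradicts $\diam(G_n)\to\infty$.
\end{proof}

\small
\begin{thebibliography}{DGLZ25}

\bibitem[AS16]{AS16} N.~Alon and J.~H.~Spencer. \emph{The Probabilistic Method}. Fourth edition, Wiley, 2016.

\bibitem[BA99]{BA99} A.-L.~Barab\'asi and R.~Albert. Emergence of scaling in random networks. \emph{Science} 286 (1999), 509--512.

\bibitem[BB93]{BB93} J.~D.~Biggins and N.~H.~Bingham. Large deviations in the supercritical branching process. \emph{Adv. Appl. Probab.} 25 (1993), 757--772.

\bibitem[BBCS14]{BBCS14} N.~Berger, C.~Borgs, J.~T.~Chayes and A.~Saberi. Asymptotic behavior and distributional limits of preferential attachment graphs. \emph{Ann. Probab.} 42 (2014), 1--40.

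\bibitem[BF82]{BF82} B.~Bollob\'as and W.~Fernandez de la Vega. The diameter of random regular graphs. \emph{Combinatorica} 2 (1982), 125--134.

\bibitem[BR04]{BR04} B.~Bollob\'as and O.~Riordan. The diameter of a scale-free random graph. \emph{Combinatorica} 24 (2004), 5--34.

\bibitem[CGH19]{CGH19} F.~Caravenna, A.~Garavaglia and R.~van der Hofstad. Diameter in ultra-small scale-free random graphs. \emph{Random Structures Algorithms} 54 (2019), 444--498.

\bibitem[DGLZ25]{DGLZ25} H.~Du, S.~Gong, Z.~Li and H.~Zhu. Asymptotic diameter of preferential attachment model. arXiv:2504.21741, 2025.

\bibitem[DHH10]{DHH10} S.~Dommers, R.~van der Hofstad and G.~Hooghiemstra. Diameters in preferential attachment models. \emph{J. Stat. Phys.} 139 (2010), 72--107.

\bibitem[DM13]{DM13} S.~Dereich and P.~M\"orters. Random networks with sublinear preferential attachment: the giant component. \emph{Ann. Probab.} 41 (2013), 329--384.

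\bibitem[FW09]{FW09} K.~Fleischmann and V.~Wachtel. On the left tail asymptotics for the limit law of supercritical Galton--Watson processes in the B\"ottcher case. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 45 (2009), 201--225.

\bibitem[HHR23]{HHR23} R.~S.~Hazra, R.~van der Hofstad and R.~Ray. Percolation on preferential attachment models. arXiv:2312.14085, 2023.

\bibitem[Hof24]{Hof24} R.~van der Hofstad. \emph{Random Graphs and Complex Networks}, Volume 2. Cambridge University Press, 2024.

\bibitem[HZ25]{HZ25} R.~van der Hofstad and H.~Zhu. Logarithmic typical distances in preferential attachment models. arXiv:2502.07961, 2025.

\bibitem[Jan98]{Jan98} S.~Janson. New versions of Suen's correlation inequality. \emph{Random Structures Algorithms} 13 (1998), 467--483.

\bibitem[Pit94]{Pit94} B.~Pittel. Note on the heights of random recursive trees and random $m$-ary search trees. \emph{Random Structures Algorithms} 5 (1994), 337--347.

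\bibitem[RW10]{RW10} O.~Riordan and N.~Wormald. The diameter of sparse random graphs. \emph{Combin. Probab. Comput.} 19 (2010), 835--926.

\end{thebibliography}

\end{document}
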